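\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\IG}{{\mathcal I}_G}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\begin{document}
\title[Motives and homotopy invariant representations]
{Motives and homotopy invariant representations of automorphism groups of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Homotopy invariant representations of the automorphism group of a universal domain are identified with modules over birational Chow motives. This proves a conjecture of Rovinsky on 0-cycles and extends his embedding of numerical motives into graded representations to an equivalence of categories, in any characteristic. The irreducible homotopy invariant representations all come from numerical motives if and only if reduction of Chow motives modulo numerical equivalence is conservative. Those attached to products of curves always do. In finite transcendence degree and characteristic zero, the subgroup generated by the compact subgroups is abstractly simple and has infinite index in the kernel of the modulus.
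\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a perfect field $k$ and an algebraically closed extension $F$ of $k$ whose transcendence degree $n$ is positive and at most countable. The group $G={\rm Aut}(F/k)$ has as basic open subgroups the groups $U_K={\rm Aut}(F/K)$, with $K$ finitely generated over $k$. Let $W$ be a representation of $G$ over $\Q$ with open stabilizers. It is {\sl admissible} if all the spaces $W^{U_K}$ are finite-dimensional. It is {\sl homotopy invariant} if $W^{U_K}=W^{U_{K(t)}}$ for all such $K$ and all $t\in F$ transcendental over $K$. The homotopy invariant representations form a category $\IG$.

For $n=\infty$ and $k$ algebraically closed of characteristic zero, Rovinsky \cite[Theorem 1.1]{R1} constructed a fully faithful functor $\BB^{\bullet}$ from effective motives modulo numerical equivalence to graded semi-simple admissible representations of finite length. Its image was not determined, and he made two conjectures \cite[Conjectures 1.2 and 6.16]{R1}.
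\begin{itemize}
\item[(A)] The functor $\BB^{\bullet}$ is an equivalence.
\item[(B)] For a smooth projective variety $X$, the largest homotopy invariant quotient $C_{k(X)}$ of $\Q[G/U_{k(X)}]$ is $CH_0(X_F)_{\Q}$.
\end{itemize}
In \cite{R1}, (A) is proved for representations coming from curves, and (B) for varieties unirational over a curve and some examples with known $CH_0$. It is also shown there that (A) follows from (B), the standard conjectures and the Bloch--Beilinson conjecture. A K\"unneth formula for $C_{k(X)}$ when one factor is a curve is reported in \cite{R2}. Both conjectures are listed as open in \cite{R4}, and we know of no later progress.

We prove (B), and use it to extend $\BB^{\bullet}$ to an equivalence. Let $\MM$ be the category of effective covariant Chow motives over $k$ with rational coefficients, and $\LL$ the Lefschetz motive. An {\sl $\MM$-module} is a contravariant $\Q$-linear functor from $\MM$ to $\Q$-vector spaces. It is {\sl birational} if it vanishes on all $M\otimes\LL$, that is, if it is a module over the birational motives of Kahn and Sujatha \cite{KS}.

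\begin{theorem}\label{main} Let $n=\infty$, and let $k$ have any characteristic.
\begin{enumerate}
\item $C_{k(X)}=CH_0(X_F)_{\Q}$ for every smooth projective $k$-variety $X$.
\item There is an equivalence $W\mapsto T_W$ from $\IG$ to the category of birational $\MM$-modules, with $T_W(h(X))=W^{U_{k(X)}}$. The admissible representations correspond to the modules with finite-dimensional values.
\item There is an equivalence of categories
$$\left\{\begin{array}{c}\mbox{\rm semi-simple $\MM$-modules}\\ \mbox{\rm of finite length}\end{array}\right\}
\stackrel{\EE^{\bullet}}{\longrightarrow}
\left\{\begin{array}{c}\mbox{\rm graded semi-simple objects}\\ \mbox{\rm of $\IG$ of finite length}\end{array}\right\}.$$
Effective numerical motives form a full subcategory of its source. On this subcategory $\EE^{\bullet}$ takes admissible values and coincides with $\BB^{\bullet}$.
\end{enumerate}\end{theorem}

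Call an irreducible object of $\IG$ {\sl motivic} if it is the degree zero component $\BB^{[0]}(S)$ for some numerical motive $S$. Let $\NN(X)\subset\End h(X)$ be the ideal of numerically trivial correspondences.

\begin{theorem}\label{image} Let $n=\infty$.
\begin{enumerate}
\item If all elements of $\NN(X)$ are nilpotent, then every irreducible $W\in\IG$ with $W^{U_{k(X)}}\neq0$ is motivic. In particular, let $X$ run over the components of products of curves. Then $\BB^{[0]}$ is an equivalence between the primitive numerical motives contained in sums of motives of such $X$, and the semi-simple admissible representations of finite length generated by their $U_{k(X)}$-fixed vectors.
\item The following are equivalent, and imply {\rm (A)}:
\begin{enumerate}
\item every irreducible object of $\IG$ is motivic;
\item $\NN(X)$ is the Jacobson radical of $\End h(X)$ for every $X$;
\item a morphism of Chow motives which is invertible modulo numerical equivalence is invertible.
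\end{enumerate}
\item In characteristic zero, {\rm (A)} implies that $\NN(X)$ acts nilpotently on the cohomology of $X$, for every $X$.
\end{enumerate}\end{theorem}

Thus (A) holds for the representations attached to products of curves. In general it follows from either Kimura's finite-dimensionality conjecture \cite{Ki} or Voevodsky's nilpotence conjecture \cite{V}, since each makes the elements of $\NN(X)$ nilpotent. We do {\sl not} prove (A) unconditionally. Part (3) shows what stands in the way: its conclusion is a consequence of the standard conjectures which, to our knowledge, is open. The comparison of $\NN(X)$ with the radical is studied by Andr\'e and Kahn \cite{AK}.

The heart of the paper is a moving lemma (Theorem \ref{moving}); that (B) should be viewed as one is suggested in \cite{R4}. Ayoub \cite[Annexe B]{Ay} has shown that transfers are automatic for effective motives with rational coefficients, but his sheaves have pull-backs along all morphisms. A representation of $G$ has pull-backs only along dominant maps, and this is the difficulty here.

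The other main result of \cite{R1} concerns the subgroup $G^{\circ}$ generated by the compact subgroups of $G$. For $n<\infty$ it is open and topologically simple. Whether it is the kernel of the modulus $\chi:G\to\Q^{\times}_+$ is asked in \cite{R2,R3}. Let $\Lambda$ be the free abelian group on the isomorphism classes of finite simple groups.

\begin{theorem}\label{group} Let $n<\infty$, and let $k$ be algebraically closed of characteristic zero.
\begin{enumerate}
\item Every non-trivial subgroup of $G$ normalized by $G^{\circ}$ contains $G^{\circ}$. In particular, $G^{\circ}$ is simple as an abstract group.
\item There is a surjective homomorphism $j:G/G^{\circ}\to\Lambda$ whose composition with $\Lambda\to\Q^{\times}_+$, $[\Gamma]\mapsto\#\Gamma$, is $\chi$. Hence $\ker\chi/G^{\circ}$ has a free abelian quotient of infinite rank.
\end{enumerate}\end{theorem}
For infinite transcendence degree, abstract simplicity goes back to Lascar \cite{La}. Theorem \ref{group} is proved in \S\ref{normal}, which is independent of the other sections.

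\subsection{Notations, conventions and terminology}
In \S\S\ref{prelim}--\ref{modules} we have $n=\infty$, and $K,L$ denote subfields of $F$ finitely generated over $k$. Varieties are integral, Chow groups have rational coefficients, and gradings are by non-negative integers. We write $\overline K$ for the algebraic closure of $K$ in $F$. By \cite[Corollary 6.2]{R1}, our $\IG$ is the category so denoted there.

A point $x\in X(F)$ of a $K$-variety is {\sl $K$-generic} if it lies over the generic point of $X$. These points form a single $U_K$-orbit. If $X$ is geometrically integral and $L\supseteq K$, then $L$-generic means generic on $X_L$. Functions on points are extended linearly to 0-cycles.

We use de Jong's theorem \cite[Theorem 4.1]{dJ}: a projective variety over a perfect field is the image of a smooth projective one under a generically finite morphism. We also use Jannsen's theorem \cite{J}: numerical motives form a semi-simple abelian category with finite-dimensional spaces of morphisms. The numerical motive of $M\in\MM$ is denoted by $\overline M$. An effective numerical motive is {\sl primitive} if it has no non-zero summand $M'\otimes\LL$ with $M'$ effective.

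\section{Preliminaries on homotopy invariant representations}\label{prelim}
The first lemma is contained in \cite{R1} in characteristic zero. We include proofs that work over any $k$.

\begin{lemma}\label{basic}\begin{enumerate}
\item $\IG$ is closed under direct sums and subquotients, and the functors $W\mapsto W^{U_K}$ are exact on it.
\item Admissible representations belong to $\IG$.
\item For a smooth projective $k$-variety $X$ one has $CH_0(X_F)^{U_K}=CH_0(X_K)$, and $CH_0(X_F)\in\IG$.
\end{enumerate}\end{lemma}
{\it Proof.} (1) Sums and subobjects are clear. Let $W\to W'$ be surjective with $W\in\IG$, and let $w'\in W'$ be fixed by $U_{K(t)}$. A lift $w$ of $w'$ is fixed by $U_L$, where $L$ is finite over a purely transcendental extension $K'$ of $K(t)$. The $U_{K'}$-orbit of $w$ is finite, and its average is a lift of $w'$ in $W^{U_{K'}}=W^{U_K}$. This gives both remaining assertions.

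(2) Let $x,y$ be algebraically independent over $K$. The fields $K(x+y,xy)\subset K(x,y)$ are conjugate under $G$, so they have the same finite-dimensional space of invariants. Hence an element of $U_K$ exchanging $x$ and $y$ fixes any $w\in W^{U_{K(x)}}$. It follows that $\sigma w=\tau w$ whenever $\sigma,\tau\in U_K$ and $\sigma x,\tau x$ are independent over $K$. Given $\sigma$, choose $\tau$ with $\tau x$ transcendental over $K(x,\sigma x)$. Then $\sigma w=\tau w=w$.

(3) Let $K'$ be generated over $K$ by a transcendence basis of $F/K$. Descent with rational coefficients gives $CH_0(X_F)^{U_{K'}}=CH_0(X_{K'})$, and $CH_0$ is unchanged by purely transcendental extensions. Both assertions follow. \qed

\begin{lemma}\label{const} Let $W\in\IG$, and let $Y$ be a $K$-variety which is rational over $K$. Any $U_K$-equivariant function from the $K$-generic points of $Y$ to $W$ is constant.\end{lemma}
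{\it Proof.} Its value at $y$ is fixed by $U_{K(y)}$, hence by $U_K$, which permutes the $K$-generic points transitively. \qed

\begin{lemma}\label{span} Let $X$ be a smooth projective geometrically connected $K$-variety.
\begin{enumerate}
\item Let $\nu:C\to X_F$ be a morphism from a smooth projective curve, defined over $L\supseteq K$. If $\nu(C)$ contains a $K$-generic point, then $\nu$ sends all $L$-generic points of $C$ to $K$-generic points of $X$.
\item For any $L\supseteq K$ the $L$-generic points span $CH_0(X_F)$.
\end{enumerate}\end{lemma}
{\it Proof.} (1) The preimage of a proper closed subset of $X$ defined over $K$ is a proper closed subset of $C$ defined over $L$.

(2) We may assume $\dim X>0$. Join a given point $p$ to an $L$-generic point by an irreducible curve. Let $\nu:C\to X_F$ be its normalization, and let $\nu(x)=p$. Write $x$ as a difference of two very ample divisors on $C$, and choose $L'\supseteq L$ over which all these data are defined. An $L'$-generic member of a base point free linear system defined over $L'$ contains no point of $C(\overline{L'})$. So $x$ is linearly equivalent to a combination of $L'$-generic points, and (1) applies. \qed

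\section{A moving lemma for generic 0-cycles}\label{sec-moving}
\begin{theorem}\label{moving} Let $W\in\IG$, and let $X$ be a smooth projective geometrically connected $K$-variety. Let $\varphi$ be a $U_K$-equivariant function from the $K$-generic points of $X$ to $W$. Then there is a unique linear map $\varphi_X:CH_0(X_F)\to W$ such that $\varphi_X([x])=\varphi(x)$ for all $K$-generic $x$.\end{theorem}

Uniqueness follows from Lemma \ref{span}(2). We prove existence by induction on $d=\dim X$, for all $K$ at once. The case $d=0$ is trivial.

\subsection{Curves}\label{curves}
Let $X$ be a curve of genus $g$. In characteristic zero this case is \cite[Corollary 6.21]{R1}; the following proof is modelled on Weil's extension of birational group laws.

A finite extension of $K$ does not change the set of generic points, so we may assume $X(K)\neq\emptyset$. For $m\ge\max(1,2g-1)$ the symmetric power $X^{(m)}$ is then a projective bundle over $\Pic^mX$. Let $a$ be a $K$-generic point of $\Pic^mX$. A $K(a)$-generic divisor $D$ in the fibre over $a$ is $K$-generic in $X^{(m)}$, so it consists of $K$-generic points of $X$. By Lemma \ref{const}, $\psi(a):=\varphi(D)$ depends only on $a$. A sum of independent generic divisors is generic. Hence
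\begin{equation}\label{add}\psi(a+b)=\psi(a)+\psi(b)\end{equation}
for independent $K$-generic classes $a,b$ of degrees in this range.

For an arbitrary $a\in\Pic(X_F)$ set $\varphi_X(a)=\psi(a+b)-\psi(b)$, where $b$ is a $K(a)$-generic class of large degree. If $b'$ is $K(a,b)$-generic of large degree, then (\ref{add}) gives
$$\psi(a+b)+\psi(b')=\psi(a+b+b')=\psi(a+b')+\psi(b).$$
Comparing two choices of $b$ with a common $b'$ shows that $\varphi_X(a)$ is well defined. Taking $b$ generic over $K(a,a')$ we get
$$\varphi_X(a+a')=\bigl(\psi(a+a'+b)-\psi(a'+b)\bigr)+\bigl(\psi(a'+b)-\psi(b)\bigr)=\varphi_X(a)+\varphi_X(a').$$
Finally, if $x$ is $K$-generic and $D$ is a $K(x)$-generic divisor of large degree, then $x+D$ is $K$-generic. So $\varphi_X([x])=\varphi(x+D)-\varphi(D)=\varphi(x)$.

\subsection{Hyperplane sections}
From now on $d\ge2$, and the theorem is known in dimension $d-1$. Embed $X$ in ${\mathbb P}^N_K$ by composing a projective embedding with the quadratic Veronese map. Then:
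\begin{itemize}
\item[(V1)] $X_F$ contains no line;
\item[(V2)] for points $y\neq p$ of $X_F$, the linear forms vanishing at $p$ span the space of 1-jets of ${\mathcal O}_X(1)$ at $y$.
\end{itemize}

The pairs $(p,H)$, where $H$ is a hyperplane and $p\in X\cap H$, form a projective bundle over $X$ which dominates the dual projective space. Call a pair {\sl generic} if it is a $K$-generic point of this bundle. This is equivalent to each of the following conditions:
\begin{itemize}
\item $p$ is $K$-generic, and $H$ is $K(p)$-generic among the hyperplanes through $p$;
\item $H$ is $K$-generic, and $p$ is $K(H)$-generic on $X_H:=X\cap H$.
\end{itemize}
For $K$-generic $H$ the variety $X_H$ is smooth and geometrically connected over $K(H)$, by Bertini's theorem. By induction, the restriction of $\varphi$ to its $K(H)$-generic points extends to $CH_0((X_H)_F)$. Composing with the Gysin map gives
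$$\theta_H:CH_1(X_F)\longrightarrow CH_0((X_H)_F)\longrightarrow W.$$
By uniqueness, $\sigma\theta_H(\gamma)=\theta_{\sigma H}(\sigma\gamma)$ for $\sigma\in U_K$.

\begin{lemma}\label{theta} The map $\theta_H$ does not depend on the $K$-generic hyperplane $H$.\end{lemma}
{\it Proof.} Let $H,H'$ be $K$-generic, and let $\gamma\in CH_1(X_F)$. Apply de Jong's theorem over $\overline K$ to a field of definition of $\gamma$, and spread $\gamma$ out. We get a finite extension $K'$ of $K$, a smooth projective geometrically connected $K'$-variety $Y$, a point $t\in Y(F)$ and a class $\Gamma\in CH^{d-1}(Y\times_{K'}X_{K'})$ with $\gamma=\Gamma_{\ast}[t]$.

By Lemma \ref{span}(2), $[t]$ is a combination of $K'(H,H')$-generic points $t_i$. So it suffices to treat $\gamma_i=\Gamma_{\ast}[t_i]$. This class is fixed by $U_{L_i}$, where $L_i=K'(t_i)$. By symmetry of algebraic independence, both $H$ and $H'$ are $L_i$-generic. The function $H''\mapsto\theta_{H''}(\gamma_i)$ on the $L_i$-generic hyperplanes is $U_{L_i}$-equivariant, so it is constant by Lemma \ref{const}. \qed

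\medskip
The point of this lemma is that $H$ need not be independent of $\gamma$. We use it to pass from the generic points of a curve to its special points.

\begin{lemma}\label{special} Let $\nu:C\to X_F$ be a morphism from a smooth projective curve over $F$, and let $f\in F(C)^{\times}$. Suppose that for each zero or pole $x$ of $f$ the point $\nu(x)$ is $K$-generic and $\nu^{-1}(\nu(x))=\{x\}$. Then $\varphi(\nu_{\ast}\dv f)=0$.\end{lemma}
{\it Proof.} We may assume that $f$ is non-constant; then so is $\nu$. Choose $L\supseteq K$ over which $C$, $\nu$ and all zeros and poles of $f$ are defined. By Lemma \ref{span}(1), the function $\varphi\circ\nu$ is defined on the $L$-generic points of $C$. By \S\ref{curves} it extends to a linear map $\varphi_C$ on $CH_0(C)$. Let $x$ be a zero or pole of $f$, and $p=\nu(x)$. It suffices to show that $\varphi_C([x])=\varphi(p)$.

Let $H'$ be an $L$-generic hyperplane, and let $H$ be $L$-generic among the hyperplanes through $p$. Since $\nu^{-1}(p)=\{x\}$, we have
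$$\nu^{\ast}H'=\sum_jy'_j,\qquad\nu^{\ast}H=mx+\sum_jy_j,$$
where $m\ge1$ and the $y_j,y'_j$ are $L$-generic points of $C$, possibly repeated. We claim that the pairs $(p,H)$, $(\nu(y'_j),H')$ and $(\nu(y_j),H)$ are generic.

For $(p,H)$ this is clear. The point $y'_j$ is algebraic over $L(H')$ and has transcendence degree 1 over $L$. So $H'$ has transcendence degree $N-1$ over $L(y'_j)$. It is therefore generic among the hyperplanes through $\nu(y'_j)$, which settles the second case.

Now let $q=\nu(y_j)$; it is $K$-generic and is not algebraic over $L$. The same count shows that $H$ is $L(y_j)$-generic in the space $\Pi\cong{\mathbb P}^{N-2}$ of hyperplanes containing the line $pq$. The Zariski closure of the point $H$ over $\overline{K(q)}$ is irreducible, contains $\Pi$, and lies in the space ${\mathbb P}^{N-1}$ of hyperplanes through $q$. Suppose it equals $\Pi$. Then the line $pq$ is defined over $\overline{K(q)}$, and (V1) shows that $p$ is algebraic over $K(q)$. Both points have transcendence degree $d$ over $K$, so $q$ is algebraic over $K(p)\subseteq L$, a contradiction. Hence the closure is all of ${\mathbb P}^{N-1}$, and $(q,H)$ is generic.

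By the claim, both $H$ and $H'$ are $K$-generic, and
\begin{align*}
\theta_H(\nu_{\ast}[C])&=m\varphi(p)+\sum_j\varphi(\nu(y_j)),\\
\theta_{H'}(\nu_{\ast}[C])&=\varphi_C(\nu^{\ast}H')=\varphi_C(\nu^{\ast}H)=m\varphi_C([x])+\sum_j\varphi(\nu(y_j)).
\end{align*}
Lemma \ref{theta} now gives $\varphi_C([x])=\varphi(p)$. \qed

\subsection{Residual intersections}
We finish by a construction in the style of Chow's moving lemma. Let $V$ be the space of linear forms on ${\mathbb P}^N_F$, and $V_p$ the subspace of those vanishing at $p\in X(F)$. For $l=(l_1,\dots,l_d)\in V^d$ let $Z(l)$ be the scheme of common zeros of the $l_i$ on $X_F$.

Let $L\supseteq K(p)$, and let $l$ be $L$-generic in $V_p^d$. Then $Z(l)$ is finite and reduced. This is clear at $p$. At a given $y\neq p$, vanishing with linearly dependent differentials is a condition of codimension $d+1$ on $l$, by (V2), and $y$ has only $d$ parameters. Moreover, the points of $Z(l)$ other than $p$ are $L$-generic on $X$. Indeed, $d$ generic forms in $V_p$ have no common zero outside $p$ on an $L$-subvariety of dimension $<d$.

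By Lemma \ref{const}, the element
$$r(p):=\varphi(Z(l)-p)$$
is the same for all $K(p)$-generic $l\in V_p^d$. Likewise $c:=\varphi(Z(l))$ is the same for all $K$-generic $l\in V^d$. The pairs $(p,l)$ with $l\in V_p^d$ form a vector bundle over $X$ which dominates $V^d$. So if $p$ is $K$-generic, a $K(p)$-generic $l\in V_p^d$ is $K$-generic in $V^d$, and $\varphi(p)=c-r(p)$. Thus the function $c-r$ extends $\varphi$ to all of $X(F)$. Since principal divisors have degree zero, Theorem \ref{moving} follows from the next lemma.

\begin{lemma} For any morphism $\nu:C\to X_F$ from a smooth projective curve and any $f\in F(C)^{\times}$ one has $r(\nu_{\ast}\dv f)=0$.\end{lemma}
{\it Proof.} Let $\Sigma$ be the set of zeros and poles of $f$, which we may assume non-empty. Set
$$E=A\otimes\ker\bigl(V\otimes{\mathcal O}_C\to\nu^{\ast}{\mathcal O}(1)\bigr),$$
where the line bundle $A$ is so ample that $H^0(C,E)\to E_x\oplus E_{x'}$ is surjective for all $x\neq x'$. Choose $L\supseteq K$ over which $C,\nu,A$ and the points of $\Sigma$ are defined. Let $s=(s_1,\dots,s_d)$ be an $L$-generic point of $H^0(C,E)^d$. Regard the $s_i$ as sections of $A\boxtimes{\mathcal O}(1)$ on $C\times X_F$. Their scheme of common zeros $Z$ contains the graph of $\nu$.

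For $x\in\Sigma$, a trivialization of $A_x$ over $L$ makes $s(x)$ an $L$-generic point of $V_{\nu(x)}^d$. So the fibre $Z_x=Z(s(x))$ is finite and reduced. As $Z$ is cut out by $d$ equations, $Z\to C$ is \'etale along $Z_x$. Consider the components of $Z$, other than the graph, which meet the fibres over $\Sigma$. Their normalizations $R_j$ are curves, with finite maps $\pi_j:R_j\to C$ and maps $\nu_j:R_j\to X_F$. We have $\sum_j\nu_{j\ast}\pi_j^{\ast}x=Z_x-\nu(x)$ for $x\in\Sigma$, whence
$$r(\nu_{\ast}\dv f)=\sum_j\varphi\bigl(\nu_{j\ast}\dv(f\circ\pi_j)\bigr).$$

It remains to check that Lemma \ref{special} applies to each term. Let $z\in R_j$ lie over $x\in\Sigma$. The point $y=\nu_j(z)$ is $L$-generic on $X$. So it is $K$-generic, and it is not on $\nu(C)$, because $d\ge2$. Suppose that $\nu_j(z')=y$ with $z'\neq z$. Since $Z$ is smooth at $(x,y)$, the point $x'=\pi_j(z')$ differs from $x$, and $Z$ contains both $(x,y)$ and $(x',y)$.

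The pairs $(x',y)$ with $x'\neq x$ and $y\notin\nu(C)$ form an $L$-variety of dimension $d+1$. For each pair, the equations $s_i(x)(y)=s_i(x')(y)=0$ are $2d$ independent linear conditions on $s$, by the choice of $A$. As $2d>d+1$, the $L$-generic point $s$ satisfies them for no pair. Hence $\nu_j^{-1}(y)=\{z\}$. \qed

\section{The category $\IG$ and Chow motives}\label{modules}
\subsection{Projective generators}
For $M=(X,\pi)\in\MM$ set $P(M)=\pi_{\ast}CH_0(X_F)$. By Lemma \ref{basic} this is a functor $\MM\to\IG$. We write $P(X)$ for $P(h(X))$, and similarly for $\MM$-modules. For a smooth projective $k$-variety $X$ with $k(X)\subset F$, let $\eta_X\in X(F)$ be the tautological point.

\begin{proposition}\label{rep} For $W\in\IG$, evaluation at $[\eta_X]$ is an isomorphism $$\Hom_G(P(X),W)\stackrel{\sim}{\longrightarrow}W^{U_{k(X)}}.$$\end{proposition}
{\it Proof.} A vector $w\in W^{U_{k(X)}}$ is the same as a $G$-equivariant function $\sigma\eta_X\mapsto\sigma w$ on the $k$-generic points. Each component of $X_F$ is defined over a finite extension of $k$. Theorem \ref{moving}, applied to each component, extends the function uniquely to a linear map on $P(X)$. By uniqueness this map is $G$-equivariant. \qed

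\medskip
So $P(X)$ and $C_{k(X)}$ represent the same functor on $\IG$, which proves Theorem \ref{main}(1).

\begin{proposition}\label{full} The functor $P$ is full. A morphism is killed by $P$ if and only if it factors through some $M\otimes\LL$.\end{proposition}
{\it Proof.} It suffices to consider morphisms $h(Y)\to h(X)$. By Proposition \ref{rep} and Lemma \ref{basic}(3), $P$ induces on them the restriction to the generic fibre
$$CH^{\dim X}(Y\times X)\longrightarrow CH_0(X_{k(Y)})=\Hom_G(P(Y),P(X)),$$
which is surjective.

The description of its kernel is due to Kahn and Sujatha \cite{KS}; we recall the argument. A class $\alpha$ in the kernel is supported on $D\times X$ for a divisor $D\subset Y$. Let $\iota:\widetilde D\to Y$ be the disjoint union of smooth projective alterations of the components of $D$. As the coefficients are rational, $\alpha=(\iota\times{\rm id})_{\ast}\beta$ for some $\beta$. So $\alpha$ is the composition of the transposed graph $h(Y)\to h(\widetilde D)\otimes\LL$ with $\beta:h(\widetilde D)\otimes\LL\to h(X)$. Conversely, $P(M\otimes\LL)=0$, since there are no cycles of negative dimension. \qed

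\medskip
{\it Proof of Theorem \ref{main}(2).} By Proposition \ref{rep} and Lemma \ref{basic}(1), the functors $\Hom_G(P(M),-)$ are exact on $\IG$ and commute with direct sums. By de Jong's theorem every open subgroup contains some $U_{k(X)}$, so the objects $P(M)$ generate $\IG$.

Freyd's theorem \cite[Theorem 3.1]{Mi} says that an abelian category with direct sums and a set of such generators is equivalent to the category of modules over the full subcategory which they form. Here the equivalence is $T_W(M)=\Hom_G(P(M),W)$. By Proposition \ref{full}, the modules in question are the birational $\MM$-modules. The assertion on admissibility follows from Lemma \ref{basic}(2) and the equality $T_W(X)=W^{U_{k(X)}}$. \qed

\medskip
{\sc Remarks.} 1. The graph of a dominant rational map $Y'\dashrightarrow Y$ sends $[\eta_{Y'}]$ to $[\eta_Y]$, for compatible embeddings of the function fields. So $W$ is the direct limit of the spaces $T_W(Y)$, with the transition maps and the $G$-action given by such graphs.

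2. The K\"unneth formula and the associativity of the tensor product on $\IG$, deduced from (B) in \cite[Lemma 6.27, Corollary 6.28]{R1}, are now unconditional.

\subsection{The functors $\EE^{\bullet}$ and $\BB^{\bullet}$}
The next lemma is standard.

\begin{lemma}\label{simple} Let ${\mathcal A}'$ be a full subcategory of an essentially small $\Q$-linear category ${\mathcal A}$. Restriction is a bijection from the classes of irreducible ${\mathcal A}$-modules not vanishing on ${\mathcal A}'$ to the classes of irreducible ${\mathcal A}'$-modules. It preserves endomorphism algebras.\end{lemma}
{\it Proof.} Any non-zero element of an irreducible module generates it, so a non-zero restriction is irreducible. Conversely, let $T'$ be irreducible and $0\neq t\in T'(A)$. Let $J(B)$ consist of the morphisms $f:B\to A$ such that $(fg)^{\ast}t=0$ for all $g:B'\to B$ with $B'\in{\mathcal A}'$. Then $T=\Hom(-,A)/J$ restricts to $T'$. If $f\notin J(B)$, then $(fgg')^{\ast}t=t$ for suitable $g,g'$, so $f$ generates $T$. Thus $T$ is irreducible.

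For any irreducible extension $\widetilde T$ of $T'$, the map $\Hom(-,A)\to\widetilde T$, $f\mapsto f^{\ast}t$, is surjective with kernel $J$. So there is a unique isomorphism $T\to\widetilde T$ which is the identity on $T'$. This also shows that the automorphisms of $T'$ extend uniquely. \qed

\medskip
{\it Proof of Theorem \ref{main}(3).} An irreducible $\MM$-module $T$ is a quotient of some $\Hom(-,h(X))$. We have $\Hom(h(Y)\otimes\LL^{i},h(X))=CH_{\dim Y+i}(Y\times X)=0$ for $i>\dim X$. So there is a largest $i=i(T)$ such that $T$ does not vanish on the full subcategory $\MM\otimes\LL^i\cong\MM$. By Lemma \ref{simple}, $T\mapsto T(-\otimes\LL^i)$ is a bijection from the classes of irreducible modules with $i(T)=i$ to the classes of irreducible birational modules. It preserves endomorphisms.

A semi-simple module $T$ of finite length is canonically a sum $\bigoplus_iT^{(i)}$, where $T^{(i)}$ collects the irreducible summands with invariant $i$. Let $\EE^{[i]}(T)$ be the object of $\IG$ corresponding to $T^{(i)}(-\otimes\LL^i)$. By the above, $\EE^{\bullet}=\bigoplus_i\EE^{[i]}$ is an equivalence.

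To an effective numerical motive $S$ attach the module $h_S:M\mapsto\Hom(\overline M,S)$. The functor $M\mapsto\overline M$ is full, and every effective numerical motive is a summand of some $\overline M$. So $S\mapsto h_S$ is fully faithful, by Yoneda's lemma. If $S$ is irreducible, any non-zero morphism $\overline M\to S$ is a split surjection, so $h_S$ is irreducible. In that case write $S=S_0\otimes\LL^i$ with $S_0$ primitive. Then $i(h_S)=i$ and $h_S(-\otimes\LL^i)=h_{S_0}$.

Consequently, for any $S$,
$$\EE^{[i]}(h_S)^{U_{k(Y)}}=\Hom(Y^{\rm prim}\otimes\LL^i,S),$$
where $Y^{\rm prim}$ is the largest primitive summand of $\overline{h(Y)}$. These spaces are finite-dimensional. Their direct limit, as in Remark 1 above, is the definition of $\BB^{[i]}(S)$ in \cite[\S3.2]{R1}. \qed

\subsection{The image of $\BB^{\bullet}$}
\begin{proposition}\label{crit} Let $T$ be an irreducible $\MM$-module with $T(X)\neq0$. Then $T(X)$ is an irreducible $\End h(X)$-module, and every irreducible $\End h(X)$-module arises in this way. The representation $\EE^{[i(T)]}(T)$ is motivic if and only if $\NN(X)$ annihilates $T(X)$.\end{proposition}
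{\it Proof.} The first assertion is Lemma \ref{simple} for the subcategory with one object $h(X)$. By Theorem \ref{main}(3), the representation is motivic if and only if $T\cong h_S$ for an irreducible $S$. By Lemma \ref{simple}, this is equivalent to $T(X)\cong\Hom(\overline{h(X)},S)$ for such an $S$. The non-zero modules of this form are exactly the irreducible modules over the semi-simple algebra $\End h(X)/\NN(X)$. \qed

\medskip
{\it Proof of Theorem \ref{image}.} (1) An ideal of nilpotent elements annihilates every irreducible module. So the first assertion follows from Proposition \ref{crit} with $T=T_W$. By Kimura \cite{Ki}, the motive of a component $X$ of a product of curves is finite-dimensional, and numerically trivial endomorphisms of finite-dimensional motives are nilpotent. Finally, for $S$ primitive and irreducible, $\BB^{[0]}(S)^{U_{k(X)}}=\Hom(\overline{h(X)},S)$ is non-zero exactly when $S$ is a summand of $\overline{h(X)}$. Together with Theorem \ref{main}(3), this gives the equivalence.

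(2) By Theorem \ref{main}(3) and Proposition \ref{crit}, (a) holds if and only if, for all $X$, the ideal $\NN(X)$ annihilates all irreducible $\End h(X)$-modules. This means that $\NN(X)$ lies in the radical. The opposite inclusion always holds, as $\End h(X)/\NN(X)$ is semi-simple. So (a) is equivalent to (b).

Assume (a). Every irreducible $\MM$-module is then some $h_S$. By Lemma \ref{simple}, the numerically trivial endomorphisms of any $M\in\MM$ lie in the radical of $\End M$. After a twist, the same holds for all Chow motives. If $f$ is numerically invertible and $g$ lifts its inverse, then $fg$ and $gf$ are congruent to the identity modulo the radical. So $f$ is invertible, which is (c). Conversely, (c) applied to $1-f$, for $f\in\NN(X)$, gives (b). By Lemma \ref{basic}(2), (a) implies (A).

(3) In characteristic zero, comparison with Betti cohomology shows that cycles modulo homological equivalence form finite-dimensional $\Q$-spaces. Let $R$ be the quotient of $\End h(X)$ by homological equivalence. Any irreducible $R$-module is $T(X)$ for an irreducible $\MM$-module $T$. Choose a surjection $\Hom(-,h(X))\to T$. The homologically trivial morphisms map to a submodule of $T$ which vanishes at $X$, and so is zero. Hence $T$ has finite-dimensional values, and $\EE^{[i(T)]}(T)$ is admissible. By (A) and Proposition \ref{crit}, $\NN(X)$ annihilates $T(X)$. So the image of $\NN(X)$ lies in the radical of the finite-dimensional algebra $R$, and is nilpotent. \qed

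\section{Normal subgroups in finite transcendence degree}\label{normal}
Here $n<\infty$, and $k$ is algebraically closed of characteristic zero. The compact subgroups of $G$ are the groups $\Gal(F/K)$ with $F$ algebraic over $K$, see \cite[\S2]{R1}. We use \cite[Theorem 2.9]{R1}: the closure of a non-trivial subgroup normalized by $G^{\circ}$ contains $G^{\circ}$.

\subsection{Simplicity of $G^{\circ}$}
The following lemma, and its use for dense normal subgroups, belong to Willis's theory of the nub \cite{Wi,CRW}. We give a direct proof.

\begin{lemma}\label{lang} Let $\alpha$ be an automorphism of a profinite group $U$ which preserves no proper open normal subgroup. Then $u\mapsto u^{-1}\alpha(u)$ maps $U$ onto $U$.\end{lemma}
{\it Proof.} Fix $g\in U$. By compactness it suffices to solve $u^{-1}\alpha(u)\in gV$ for each open normal subgroup $V$. We use induction on the index. If $V\neq U$, then $V\alpha(V)$ is strictly larger than $V$. So there are $u\in U$ and $v\in V$ with $u^{-1}\alpha(u)\alpha(v)\in gV$. As $V$ is normal, $uv$ is a solution. \qed

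\medskip
{\it Proof of Theorem \ref{group}(1).} Let $H$ be the given subgroup. Since $G^{\circ}$ is open, $H\cap G^{\circ}$ is dense in $G^{\circ}$, and it suffices to show that $H$ contains an open subgroup. Let $K=k(x_1,\dots,x_n)$ for a transcendence basis of $F$. Let $k_i$ be the algebraic closure of the field generated by the $x_m$ with $m\neq i$. Then $U_i=\Gal(F/k_i(x_i))$ is a closed normal subgroup of $U_K$.

The translation $x_i\mapsto x_i+1$ of $K$, fixing the other variables, is a product of two involutions. So its extensions to $F$ form an open subset of $G^{\circ}$, and one of them, $\sigma$, lies in $H$. It normalizes $U_i$. Let $L$ be a finite Galois extension of $k_i(x_i)$ with $\sigma L=L$. Its branch points in ${\mathbb A}^1(k_i)$ form a finite set $B$, stable under $a\mapsto\sigma(a)-1$. Some power $\sigma^m$, $m\ge1$, fixes $B$ pointwise, and then $B-m=B$. So $B$ is empty and $L=k_i(x_i)$. By Lemma \ref{lang}, every element of $U_i$ has the form $u^{-1}\sigma u\sigma^{-1}$ with $u\in U_i$. Hence $U_i\subseteq H$.

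The product $U_1\cdots U_n$ is a closed subgroup of $U_K$, with fixed field $\bigcap_ik_i(x_i)$. The extension $k_i(x_i)/K$ is unramified along each prime divisor of ${\mathbb A}^n_k$ whose equation involves $x_i$. So the intersection is unramified along all prime divisors. By purity of the branch locus and simple connectedness of ${\mathbb A}^n_k$, it equals $K$. Thus $U_K\subseteq H$. \qed

\subsection{A refinement of the modulus}
The idea is to replace the index of a subgroup by a count of composition factors. For a finite group $\Gamma$ let $[\Gamma]\in\Lambda$ be the sum of its composition factors. For a finite field extension $L/K$ in $F$ set
$$\{L:K\}=[\Gal(L'/K)]-[\Gal(L'/L)],$$
where $L'\supseteq L$ is finite and Galois over $K$. By the Jordan--H\"older theorem this does not depend on $L'$, and it is additive in towers.

\medskip
{\it Proof of Theorem \ref{group}(2).} For finitely generated subfields $K,K'$ of transcendence degree $n$ over $k$, set $\{K':K\}=\{KK':K\}-\{KK':K'\}$. This symbol is $G$-invariant, and $\{K'':K'\}+\{K':K\}=\{K'':K\}$. It follows that
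$$j(\sigma):=\{K:\sigma K\}$$
is independent of $K$ and is a homomorphism $G\to\Lambda$. Each compact subgroup fixes some such $K$, so $j$ is trivial on $G^{\circ}$. The image of $j(\sigma)$ in $\Q^{\times}_+$ is the ratio of the Haar measures of $\sigma U_K\sigma^{-1}$ and $U_K$, that is, $\chi(\sigma)$.

Let $L$ be a finite extension of $k(x_1)$ in $F$, and let $y\in L$ be non-constant. Choose $\sigma\in G$ with $\sigma x_1=y$ and $\sigma x_i=x_i$ for $i>1$. Adjoining independent variables does not change Galois groups, so
$$j(\sigma)=\{L:k(y)\}-\{L:k(x_1)\}.$$
Take $y$ simply branched, say of degree $m$. Such functions exist on every curve, and on ${\mathbb P}^1$ they exist in every degree. The monodromy group of $y$ is transitive and generated by transpositions, so $\{L:k(y)\}=[{\mathfrak S}_m]-[{\mathfrak S}_{m-1}]$.

The case $L=k(x_1)$ shows that these differences lie in $j(G)$ for all $m\ge2$. By the Riemann existence theorem, any finite group $\Gamma$ is $\Gal(L/k(x_1))$ for some $L$. Hence $[\Gamma]\in j(G)$, and $j$ is surjective. Finally, the kernel of $\Lambda\to\Q^{\times}_+$ is free abelian, with a basis indexed by the non-abelian finite simple groups. \qed

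\medskip
{\sc Example.} For $n=1$, automorphisms with $x\mapsto x^5$ and $x\mapsto x^5+x$ have the same modulus. Their invariants are $[{\mathbb Z}/5]$ and $[{\mathfrak S}_5]-[{\mathfrak S}_4]$, so they differ modulo $G^{\circ}$.

\end{document}
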